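\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\F}{{}_2F_1}

\title{A Pick function related to the sharp form of the Askey--Gasper inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $-1<\alpha<1/2$ the Jacobi polynomial sums
$$
\sum_{k=0}^n P_k^{(\alpha,\beta)}(\cos\theta)\big/P_k^{(\beta,\alpha)}(1)
$$
are all non-negative if and only if $\beta\ge\beta_0(\alpha)$, where $\beta_0(\alpha)$ is the threshold for non-negativity of the integrals $\int_0^xu^{-\beta}J_\alpha(u)\,du$. This was conjectured by Askey. The proof rests on the integral representation of a Legendre function which, up to sign, is a Pick function. Similar representations prove the conjecture of Koumandos and Ruscheweyh on partial sums of the binomial series.
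\end{abstract}

\noindent 2020 {\em Mathematics Subject Classification}: primary 33C45; secondary 30E20, 33C10, 42A05.

\noindent Keywords: Jacobi polynomial, Bessel function, Pick function, positive sum.

\section{Introduction and results}

The sign of the sums
\begin{equation}\label{eq:S}
S_n(\theta)=\sum_{k=0}^n\frac{P_k^{(\alpha,\beta)}(\cos\theta)}{P_k^{(\beta,\alpha)}(1)},\quad 0\le\theta\le\pi,\quad \alpha,\beta>-1,
\end{equation}
has been studied since Fej\'er's work on Fourier and Legendre series. Askey and Gasper \cite{AG} proved that they are non-negative for $\beta\ge0$, and the case $\beta=0$ was used in de Branges' proof of the Bieberbach conjecture. Gasper \cite{G2} obtained non-negativity for $\beta\ge-1/2$, $\alpha+\beta\ge0$. This is best possible when $\alpha\ge1/2$.

Let now $-1<\alpha<1/2$. Letting $n\to\infty$ with $n\theta$ fixed leads, for $\beta<\alpha+1$, to the necessary condition
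\begin{equation}\label{eq:B}
\int_0^xu^{-\beta}J_\alpha(u)\,du\ge0,\quad x>0.
\end{equation}
By results of Askey and Steinig \cite{AS} and Makai \cite{M}, \eqref{eq:B} holds if and only if $\beta\ge\beta_0(\alpha)$. Here $\beta_0(\alpha)$ is the value of $\beta$ for which the integral vanishes at the second positive zero of $J_\alpha$. Cho, Chung and Yun \cite{CCY} gave the bounds
\begin{equation}\label{eq:CCY}
\max(-\alpha-1,-\tfrac12)<\beta_0(\alpha)\le-\tfrac13(\alpha+1),
\end{equation}
and convexity of $\beta_0$ was recently established by Castillo and Yakubovich \cite{CY}.

Askey conjectured that the condition $\beta\ge\beta_0(\alpha)$ is also sufficient for non-negativity of \eqref{eq:S}, cf.\ \cite{A}. Brown, Koumandos and Wang confirmed this for $\alpha=-1/2$ in \cite{BKW1} and for $\alpha=\beta$ in \cite{BKW2}. As far as we know, no other point of the curve $\beta=\beta_0(\alpha)$ has been settled.

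We prove the conjecture by means of an idea which Berg and Pedersen \cite{BP} applied to $\ln\Gamma(x+1)/(x\ln(ax))$. One extends a function to a cut plane and uses the residue theorem to write it as an integral of its boundary values. If the resulting density has constant sign, one obtains up to sign a {\it Pick function}, i.e., a holomorphic function with non-negative imaginary part in the upper half-plane. We use this to control
\begin{equation}\label{eq:K}
K(z)=\frac{\F(a,1-a;b;-z/2)}{1+z},\quad a=\tfrac12-\alpha,\quad b=\beta+\tfrac12,
\end{equation}
which is the kernel in a formula of Dirichlet--Mehler type for $S_n$.

\begin{thm}\label{thm:1}
For $0<a<3/2$ and $b>0$ there is a probability measure $\tau$ on $[0,1/2]$ such that
\begin{equation}\label{eq:Krep}
K(z)=\frac1{1+z}+\frac{a(a-1)}{2b}\,\frac z{1+z}\int_0^{1/2}\frac{d\tau(q)}{(1+qz)^2},\quad z\in\mathbb C\setminus\left]-\infty,-1\right].
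\end{equation}
\end{thm}

This representation lets us compare $S_n$ with the integral in \eqref{eq:B} for finite $n$, without knowing the value of $\beta_0(\alpha)$. The comparison gives our main result.

\begin{thm}\label{thm:2}
Let $-1<\alpha<1/2$ and $\beta>-1$. The sums \eqref{eq:S} are non-negative for all $n$ and $\theta$ if and only if $\beta\ge\beta_0(\alpha)$. In that case $S_n(\theta)>0$ for $0\le\theta<\pi$.
\end{thm}

For $\beta<-1/2$ the integral in \eqref{eq:B} has unbounded oscillations. Together with Gasper's theorem we therefore get:

\begin{cor}
Put $\beta_0(\alpha)=-1/2$ for $\alpha\ge1/2$. For $\alpha,\beta>-1$ all the sums \eqref{eq:S} are non-negative if and only if $\beta\ge\beta_0(\alpha)$.
\end{cor}

In section 5 we use the same approach to prove a conjecture of Koumandos and Ruscheweyh \cite{KR}, where the sharp constant is again determined by the limit $n\to\infty$.

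\section{Properties of the function $K$}

Powers of complex numbers always have their principal values. The function $P(z)=\F(a,1-a;1;-z/2)$ equals the Legendre function $P_{a-1}(1+z)$, and it is holomorphic in $\mathcal A=\mathbb C\setminus\left]-\infty,-2\right]$.

\begin{lemma}\label{lem:P}
For $0<a<3/2$ and $z\in\mathcal A$ we have
\begin{equation}\label{eq:Prep}
P(z)=1-\frac{\sin\pi a}{\pi}\int_2^\infty\frac{z}{u+z}\,\frac{P_{a-1}(u-1)}{u}\,du,
\end{equation}
where $P_{a-1}(u-1)>0$. Thus $P$ is a Pick function for $a\ge1$, and $-P$ is a Pick function for $a\le1$.
\end{lemma}

{\it Proof.} For $s>1$ and $\kappa=a-1$ we have $P_\kappa(s)>0$ by Laplace's integral, and
$$
P_\kappa(-s+i0)=e^{i\pi\kappa}P_\kappa(s)-\tfrac2\pi\sin(\pi\kappa)Q_\kappa(s)
$$
with $Q_\kappa(s)$ real, cf.\ \cite[Section 3.3]{E}. Hence $\Im P(-u+i0)=-\sin(\pi a)P_{a-1}(u-1)$ for $u>2$.

Integrate $(P(w)-1)/(w(w-z))$ along a keyhole contour around the cut. The two circles give no contribution in the limit, because $P$ has at most a logarithmic singularity at $-2$ and is $O(|w|^{1/2})$ at infinity. The residue theorem gives \eqref{eq:Prep}. $\quad\square$

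\medskip
{\bf Proof of Theorem~\ref{thm:1}} Differentiating \eqref{eq:Prep} and putting $q=1/u$, we get
$$
P'(z)=P'(0)\int_0^{1/2}\frac{d\tau_0(q)}{(1+qz)^2},\quad P'(0)=\frac{a(a-1)}2,
$$
where $\tau_0$ is a probability measure (arbitrary if $a=1$). Comparison of power series shows that
$$
\F(a,1-a;b;-z/2)=1+z\int_0^1(1-u)^{b-1}P'(uz)\,du.
$$
We can therefore take $\tau$ to be the image of $b(1-u)^{b-1}du\,d\tau_0(q)$ under $(u,q)\mapsto uq$. $\quad\square$

\begin{lemma}\label{lem:K}
Put $m=a|1-a|/(2b)$. For $\Re z\ge0$ we have $|K(z)|\le1+m$ and $|K'(z)|\le1+m$.
\end{lemma}

{\it Proof.} The first bound is clear from \eqref{eq:Krep}. For the second it suffices to show that
$$
\frac{d}{dz}\,\frac{z}{(1+z)(1+qz)^2}=\frac{1-qz-2qz^2}{(1+z)^2(1+qz)^3}
$$
has modulus at most 1 when $0\le q\le1/2$. By the maximum principle we may assume $z=is$ with $s$ real, and then the claim follows from
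$$
1+(4q+q^2)s^2+4q^2s^4\le(1+s^2)^2(1+q^2s^2)^3.\quad\square
$$

\section{Representation of the sums $S_n$}

Besides $a$ and $b$ we use the parameters
$$
\lambda=\alpha+\beta+1,\quad d=1-\lambda=a-b,\quad \sigma=\frac{\alpha-\beta+1}2,\quad p=1-\sigma=\frac{a+b}2.
$$
In this section we assume
\begin{equation}\label{eq:range}
0<b<\tfrac12,\quad 0<d<1.
\end{equation}
Then $0<a<3/2$, $0<p<1$, $\beta<0$ and $\sigma+\beta=\lambda/2>0$. For $0<\theta<\pi$ we write
$$
\ph=\frac\theta2,\quad\omega=\frac\pi2-\ph,\quad t=\sin^2\ph,\quad y=\cos^2\ph,\quad \nu=2n+\lambda+1,\quad x=\nu\ph.
$$
With $e_k=(\alpha+1)_k/(\beta+1)_k$, the $k$th term of \eqref{eq:S} is
\begin{equation}\label{eq:term}
e_k\,\F(-k,k+\lambda;\alpha+1;t)=(-1)^k\F(-k,k+\lambda;\beta+1;y).
\end{equation}

For an even analytic function $f$ on $]-\pi/2,\pi/2[$ we define
$$
Tf(y)=Cy^{-\beta}t^{-\sigma}\int_0^\omega f(v)z^{b-1}(1+z)K(z)\,dv,\quad z=\frac{\cos v}{\cos\omega}-1,
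$$
where $C=2^b\Gamma(\beta+1)/(\sqrt\pi\,\Gamma(b))$. The Dirichlet--Mehler formula of Gasper \cite{G1} and Koornwinder \cite{K}, valid for $\beta>-1/2$, states that
\begin{equation}\label{eq:DM}
T\bigl[\cos((2k+\lambda)v)\bigr](y)=\F(-k,k+\lambda;\beta+1;y),\quad k=0,1,\ldots.
\end{equation}
We have here applied Euler's transformation to the factor $\F(\beta+\alpha,\beta-\alpha;b;-z/2)$ in the usual form of the kernel.

The functions $f_n(v)=\cos((2n+\lambda+1)v)/(2\cos v)$ satisfy $f_n+f_{n-1}=\cos((2n+\lambda)v)$. Hence $S_n=Tf_{-1}+(-1)^nTf_n$, that is,
\begin{equation}\label{eq:real}
2t^\sigma S_n(\theta)=\frac{Cy^{-\beta}}{\sin\ph}\int_0^\omega\bigl[\cos((1-\lambda)v)+(-1)^n\cos(\nu v)\bigr]z^{b-1}K(z)\,dv.
\end{equation}

\begin{lemma}\label{lem:H}
We have $2t^\sigma Tf_{-1}(y)=H(y)$, where $H(y)=\F(\beta,p;\beta+1;y)$.
\end{lemma}

{\it Proof.} The substitution $v=\omega u$ shows that $Tf$ is analytic on $[0,1[$, and that its $j$th Taylor coefficient at 0 is a fixed linear combination of $f(0),\ldots,f^{(2j)}(0)$. For $Tf_n$ this coefficient therefore has the form $q_j(n)/(j!(\beta+1)_j)$, where $q_j$ is a polynomial. By \eqref{eq:DM},
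$$
q_j(n)+q_j(n-1)=r_j(n):=(-n)_j(n+\lambda)_j.
$$
After removing the common factor $r_j(n)$ one checks that $G(n)=(-n-1)_{j+1}(n+\lambda)_{j+1}$ satisfies
$$
G(n)+G(n-1)=2r_{j+1}(n)-(j+1)(2j+\lambda)r_j(n).
$$
A polynomial $G$ is determined by $G(n)+G(n-1)$, so $q_0=1/2$ and $G=2q_{j+1}-(j+1)(2j+\lambda)q_j$. Since $G(-1)=0$, we get $q_j(-1)=j!(\lambda/2)_j/2$. Thus $2Tf_{-1}(y)=\F(1,\lambda/2;\beta+1;y)$, and Euler's transformation finishes the proof. $\quad\square$

\medskip
The oscillating part of \eqref{eq:real} will be expressed by the probability measure $d\gamma_\nu(s)=\nu^bs^{b-1}e^{-\nu s}ds/\Gamma(b)$ on $]0,\infty[$, whose moments are $(b)_j/\nu^j$. We put
$$
z_s=\cosh s-1+i\cot\ph\sinh s,\quad g(s)=\left(\frac{\sinh s}{s}\Bigl(1-i\tan\ph\tanh\frac s2\Bigr)\right)^{b-1},
$$
$$
E=\int_0^\infty g(s)K(z_s)\,d\gamma_\nu(s),\quad E_0(x)=\int_0^\infty K(is/\ph)\,d\gamma_\nu(s)=\int_0^\infty K(is)\,d\gamma_x(s),
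$$
and finally
$$
L=\frac\theta{\sin\theta},\quad M(x)=\frac{\Gamma(b+1/2)}{\sqrt\pi}\Bigl(\frac2x\Bigr)^b.
$$

\begin{lemma}\label{lem:rep}
For $0<\theta<\pi$ we have
\begin{equation}\label{eq:rep}
2t^\sigma S_n(\theta)=H(y)-L^bM(x)\,\Re\bigl(e^{i(x+\pi a/2)}E\bigr).
\end{equation}
If $\nu\ge7$, then $|E-E_0(x)|\le b(1+m)\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\frac1\nu\Bigl(\frac1\ph-\cot\ph+\frac{\tan\ph}2\Bigr)+\frac{0.94}{\nu^2}+\frac{0.64}{\ph\nu^3}.
\end{equation}
\end{lemma}

{\it Proof.} With $v=\pi/2-w$ the second part of the integral in \eqref{eq:real} becomes
$$
-\Re\int_\ph^{\pi/2}e^{i(\nu w+\pi d/2)}z^{b-1}K(z)\,dw,\quad z=\frac{\sin w}{\sin\ph}-1.
$$
In the half-strip $\ph<\Re w<\pi/2$, $\Im w>0$ we have $\Re z>0$. The integrand is therefore holomorphic there, and by Lemma~\ref{lem:K} it decays exponentially. We may thus replace the segment by the two vertical sides.

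On $w=\pi/2+is$ the integrand is real, because $\nu+d=2n+2$, so this side does not contribute to the real part. On $w=\ph+is$ we have $z=z_s$ and $z_s^{b-1}=(is\cot\ph)^{b-1}g(s)$. The integral along this side is $e^{i(x+\pi a/2)}(\cot\ph)^{b-1}\Gamma(b)\nu^{-b}E$, and \eqref{eq:rep} follows from Lemma~\ref{lem:H}.

Since $|e^w-1|\le|w|$ for $\Re w\le0$, we have
$$
|g(s)|\le1,\quad |g(s)-1|\le(1-b)\Bigl(\frac{s^2}6+\frac s2\tan\ph\Bigr).
$$
Moreover,
$$
|z_s-is/\ph|\le\cosh s-1+\frac{\sinh s-s}{\ph}+s\Bigl(\frac1\ph-\cot\ph\Bigr).
$$
Lemma~\ref{lem:K} gives $|E-E_0(x)|\le(1+m)\int(|z_s-is/\ph|+|g-1|)\,d\gamma_\nu$. The sequence $(b)_j/j!$ is decreasing and $b<1/2$, so for $\nu\ge7$
$$
\int(\cosh s-1)\,d\gamma_\nu\le\frac{49}{48}\cdot\frac{3b}{4\nu^2},\quad\int(\sinh s-s)\,d\gamma_\nu\le\frac{49}{48}\cdot\frac{5b}{8\nu^3}.
$$
Together with $\int s\,d\gamma_\nu=b/\nu$ and $(1-b)\int s^2\,d\gamma_\nu\le b/\nu^2$ this proves the estimate. $\quad\square$

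\medskip
Let $n\to\infty$ with $x$ fixed. Expanding the left side of \eqref{eq:term} in powers of $t$ and using $e_k\sim k^{2\sigma-1}\Gamma(\beta+1)/\Gamma(\alpha+1)$, we get by dominated convergence the classical limit
\begin{equation}\label{eq:lim}
2t^\sigma S_n(\theta)\to2^\beta\Gamma(\beta+1)\int_0^xu^{-\beta}J_\alpha(u)\,du.
\end{equation}
This holds for all $\alpha,\beta>-1$ with $\sigma>0$. Since $\Delta\to0$, Lemma~\ref{lem:rep} shows that under \eqref{eq:range} the condition \eqref{eq:B} is equivalent to
\begin{equation}\label{eq:B2}
M(x)\,\Re\bigl(e^{i(x+\pi a/2)}E_0(x)\bigr)\le h,\quad x>0,
\end{equation}
where $h=H(1)=\Gamma(\beta+1)\Gamma(\sigma)/\Gamma(\sigma+\beta)$.

In passing from \eqref{eq:B2} to \eqref{eq:rep} we lose by the factor $L^b$ and by the error $E-E_0$, but we gain because $H(y)>h$. The next lemma measures the gain.

\begin{lemma}\label{lem:gain}
We have
\begin{equation}\label{eq:gain}
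h\le\frac{\sigma+\beta}{\sigma(1+\beta)},\quad H(y)\ge h+(1-h)t(1+py).
\end{equation}
If $a\ge3b$, then $1/h\ge\eta:=(1+p)(1+p\sigma/6)$.
\end{lemma}

{\it Proof.} Euler's product for $\Gamma$ gives
$$
\frac1h=\prod_{j=0}^\infty\left(1+\frac{p|\beta|}{(j+1)(j+\sigma+\beta)}\right).
$$
The factor with $j=0$ yields the first inequality. If $a\ge3b$, then $|\beta|\ge\sigma/2$, and the first two factors are at least $1+p$ and $1+p\sigma/6$.

Next, $H(y)=1-\sum_{j\ge1}w_jy^j$ with $w_j=|\beta|(p)_j/((j+\beta)j!)>0$ and $\sum w_j=1-h$. The first inequality says that $w_1\le\sigma(1-h)$. Therefore
$$
H(y)-h\ge w_1(1-y)+(1-h-w_1)(1-y^2)\ge(1-h)t(1+py).\quad\square
$$

\section{Positivity of the sums $S_n$}

\begin{lemma}\label{lem:curve}
If $-1<\alpha<1/2$ and $\beta=\beta_0(\alpha)$, then \eqref{eq:range} holds and $3b\le a<7b$.
\end{lemma}

{\it Proof.} Everything except $a<7b$ follows from \eqref{eq:CCY}. Suppose that $a\ge7b$, and increase $\beta$ until $a=7b$. Both \eqref{eq:B} and \eqref{eq:range} remain valid, and $b=d/6<1/6$.

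We use \eqref{eq:B2} at $x=2\pi(1-a/4)$, where it reads $M(x)\Re E_0(x)\le h$. Since $a<7/6$, Lemma~\ref{lem:K} gives
$$
|E_0(x)-1|\le\frac{b(1+m)}x=\frac{b(1+3.5|1-a|)}{2\pi(1-a/4)}\le\frac{4.5b}{2\pi}<0.72b.
$$
The function $\ln\Gamma$ is convex and its derivative at $1/2$ exceeds $-1.964$, so $M(x)\ge e^{-1.964b}\pi^{-b}\ge e^{-3.11b}$. By \eqref{eq:gain},
$$
h\le\frac{1-6b}{(1-4b)(1+2b)}\le\frac{1-2b}{1+2b}\le e^{-4b}.
$$
It follows that $1-0.72b\le e^{-0.89b}\le1/(1+0.89b)$, which is false for $0<b<1/6$. $\quad\square$

\medskip
{\bf Proof of Theorem~\ref{thm:2}} Necessity follows from \eqref{eq:lim}. For sufficiency we may assume $0<\theta<\pi$, since $S_n(0)=\sum_{k\le n}e_k>0$.

We first recall from \cite{AG} why positivity persists when $\beta$ is increased to $\beta'$. By Pfaff's transformation the term \eqref{eq:term} equals $(-t)^k\F(-k,-k-\alpha;\beta+1;-y/t)$. The last factor for $\beta'$ is an average of $\F(-k,-k-\alpha;\beta+1;-uy/t)$ over $0<u<1$, with a beta density independent of $k$. So the $k$th term for $\beta'$ is an average of $(t+uy)^k$ times the $k$th term for $\beta$ at the point $y'=uy/(t+uy)$. As $0<t+uy<1$, summation by parts gives the claim.

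Let therefore $\beta=\beta_0(\alpha)$. By Lemma~\ref{lem:curve},
\begin{equation}\label{eq:par}
p/4<b\le p/2,\quad d<6b.
\end{equation}
We have $S_0=1$, $S_1=(\lambda+1)y/(\beta+1)$ and
$$
S_2=1-\frac{\lambda+3}{\beta+1}\,y+\frac{(\lambda+2)(\lambda+3)}{(\beta+1)(\beta+2)}\,y^2.
$$
The discriminant is negative precisely when $d/2+3db<8b$, and this holds because $d<6b$ and $d<1$. From now on $n\ge3$, so that $\nu>7$. There are three cases.

\medskip
{\it Case 1: $x\le2\sqrt{1+\sigma}$.} For $k\le n$ we have $k(k+\lambda)t\le x^2/4\le2$. The terms of the series on the left of \eqref{eq:term} then alternate in sign and decrease in modulus from the linear term on. Hence
$$
S_n(\theta)\ge U-\frac{tV}{\alpha+1},\quad U=\sum_{k=0}^ne_k,\quad V=\sum_{k=0}^nk(k+\lambda)e_k.
$$
Induction on $n$ gives
$$
2\sigma U=(n+\alpha+1)e_n+|\beta|,\quad (2\sigma+2)V=n(n+\lambda+1)(n+\alpha+1)e_n+|\beta|\lambda(U-1).
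$$
Since $|\beta|<\sigma$, we obtain
$$
(\sigma+1)V\le\sigma U\bigl(n(n+\lambda+1)+\lambda/2\bigr)\le\sigma U\nu^2/4.
$$
Thus $tV\le\sigma U$, and $S_n(\theta)>0$ because $\sigma=\alpha+1-\lambda/2<\alpha+1$.

\medskip
{\it Case 2: $\ph\ge\pi/3$.} We use \eqref{eq:real}, where now $\omega\le\pi/6$ and $0\le z\le2/\sqrt3-1<1/6$. If $a\le1$, then $m\le3.5(1-a)$, and \eqref{eq:Krep} gives
$$
a\le1-mz\le(1+z)K(z)\le1.
$$
If $a>1$, then $m<1$ because $a-1<b$, and \eqref{eq:Krep} gives $1\le(1+z)K(z)\le1+z$. Since $d<\min(a,1)$, in both cases $\sqrt3\,d/2\le K(z)\le1$.

Furthermore, $2(\cos v-\cos\omega)/(\omega^2-v^2)$ lies between $3/\pi$ and 1. Up to a positive factor independent of $v$ we therefore have
$$
z^{b-1}K(z)=(\omega^2-v^2)^{b-1}W(v),\quad \sqrt3\,d/2\le W(v)\le\pi/3.
$$
The bracket in \eqref{eq:real} is at least $\bigl(1+(-1)^n\cos\nu v\bigr)-d^2v^2/2$. For the first part we use $(\omega^2-v^2)^{b-1}\ge\omega^{2b-2}$, and for the second we use
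$$
\int_0^\omega v^2(\omega^2-v^2)^{b-1}\,dv\le\frac{\omega^{2b+1}}{2b}.
$$
As $d<6b$, the integral is at least
$$
d\cdot\omega^{2b-1}\left[\frac{\sqrt3}2\Bigl(1-\frac{|\sin\nu\omega|}{\nu\omega}\Bigr)-\frac\pi2\,\omega^2\right].
$$
The inner parenthesis is at least $(\nu\omega/\pi)^2$ when $\nu\omega\le\pi$, and at least $1-1/\pi$ otherwise. In both cases it exceeds $2\omega^2$, so $S_n(\theta)>0$.

\medskip
{\it Case 3: $x\ge2\sqrt{1+\sigma}$ and $\ph\le\pi/3$.} Here $\nu\sin\theta\ge8/\pi$, as follows from $x\ge2$ when $\theta\le\pi/2$ and from $\nu>7$ otherwise. Logarithmic convexity gives $\Gamma(b+1/2)\le\pi^{1/2-b}$, so by \eqref{eq:par}
$$
L^bM(x)\le\Bigl(\frac4{\pi\nu\sin\theta}\Bigr)^b\le2^{-b}\le e^{-p/6}.
$$
Put $R=t(1+py)$. Combining Lemma~\ref{lem:rep}, \eqref{eq:B2} and \eqref{eq:gain}, we find
$$
2t^\sigma S_n(\theta)\ge R-h(R+L^b-1)-e^{-p/6}b(1+m)\Delta.
$$
Since $h\le1/\eta$ and $\eta\le(1+p)e^{p/6}$, this implies
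\begin{equation}\label{eq:three}
2\eta t^\sigma S_n(\theta)\ge(\eta-1)R-(L^b-1)-(1+p)b(1+m)\Delta.
\end{equation}
We estimate the three terms. First,
$$
(\eta-1)R\ge pt(1+\sigma/6)(1+py)\ge pt\bigl(\tfrac76\sigma+(1+y)p\bigr).
$$
Next, $L^b-1\le2b(\sqrt L-1)\le p(\sqrt L-1)$ by convexity. Finally, $(1+p)|1-a|\le1$, because $p\le\min(a,1)$ and $a<3/2$. Hence
$$
(1+p)b(1+m)\le(1+p)b+\frac a2=p+\frac b2+pb\le p\Bigl(\frac54+\frac p2\Bigr).
$$
By \eqref{eq:three} it remains to prove that
\begin{equation}\label{eq:last}
\sqrt L-1+\Bigl(\frac54+\frac p2\Bigr)\Delta<t\Bigl(\frac76\sigma+(1+y)p\Bigr).
\end{equation}
Recall that $\sigma+p=1$. We shall use that $1/\ph-\cot\ph$, $\tan\ph$, $\sqrt L-1$ and $\ph^2/t$ are power series in $\ph$ with non-negative coefficients.

Suppose that $\ph\le0.4$. By monotonicity and evaluation at $0.4$,
$$
\frac t{\ph^2}\ge0.947,\quad y\ge0.848,\quad\frac{\sqrt L-1}{\ph^2}\le0.351,\quad\frac\Delta{\ph^2}\le\frac{0.87}x+\frac{0.94}{x^2}+\frac{0.64}{x^3}.
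$$
In the last bound we replace $x$ by its lower bound $2\sqrt{2-p}$. The result is an increasing convex function of $p$, which is less than $0.454$ at $p=0$ and equals $0.75$ at $p=1$. Its product with $5/4+p/2$ is convex as well. So the left side of \eqref{eq:last} is at most $(0.92\sigma+1.67p)\ph^2$, while the right side is at least $(1.10\sigma+1.74p)\ph^2$.

Suppose that $0.4\le\ph\le\pi/3$. We may replace $\nu$ by 7 in \eqref{eq:Delta}. Then $(\sqrt L-1)/t$ and $\Delta/t$ are Laurent series in $\ph$ with non-negative coefficients, hence convex. At the end points they have the upper bounds
$$
\begin{array}{c|cc}
\ph&(\sqrt L-1)/t&\Delta/t\\ \hline
0.4&0.370&0.484\\
\pi/3&0.741&0.265
\end{array}
$$
So the left side of \eqref{eq:last} is at most $(1.08\sigma+1.22p)t$. The right side is at least $(\frac76\sigma+\frac54p)t$, since $y\ge1/4$. This proves \eqref{eq:last} and the theorem. $\quad\square$

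\section{Partial sums of the binomial series}

The notation of this section is independent of the previous ones. For $\mu>0$ let
$$
s_n(z)=\sum_{k=0}^n\frac{(\mu)_k}{k!}z^k,\quad\Phi(\psi)=\int_0^{\pi+\psi}\sin(u-\psi)u^{\mu-1}\,du.
$$
For $0<\rho\le1$ let $\mu^*(\rho)$ be the unique $\mu\in\left]0,1\right]$ with $\Phi(\rho\pi)=0$. The following statement was conjectured in \cite{KR}, where the case $\rho=1/2$ is proved. The case $\rho=1/4$ is due to Koumandos and Lamprecht \cite{KL}.

\begin{thm}\label{thm:KR}
Let $0<\rho\le1$. We have $|\arg((1-z)^\rho s_n(z))|\le\rho\pi/2$ for all $n$ and all $|z|<1$ if and only if $\mu\le\mu^*(\rho)$.
\end{thm}

{\it Proof.} By symmetry and the minimum principle, the inequality is equivalent to
\begin{equation}\label{eq:two}
\Im\bigl(e^{i\rho(\theta/2-\pi)}s_n(e^{i\theta})\bigr)\le0\le\Im\bigl(e^{i\rho\theta/2}s_n(e^{i\theta})\bigr),\quad0<\theta\le\pi.
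\end{equation}
For $0<\psi\le\pi$ the function $\psi^{1-\mu}\Phi(\psi)$ increases strictly with $\mu$, since $\sin(u-\psi)\ln(u/\psi)\ge0$ on the interval of integration. So $\mu\le\mu^*(\rho)$ means that $\Phi(\rho\pi)\le0$. This condition is necessary: for $\theta=(1+\rho)\pi/n$, the left member of \eqref{eq:two} divided by $n^\mu$ tends to a positive multiple of $\Phi(\rho\pi)$.

Assume now that $\Phi(\rho\pi)\le0$. If $\mu=1$, then $\rho=1$ and $(1-z)s_n(z)=1-z^{n+1}$. So let $\eps=1-\mu\in\left]0,1\right[$. The residue theorem in the plane cut along $]-\infty,0]$ gives
$$
\frac{z^{-\mu}}{1+z^2}=\frac{\cos(\pi\mu/2)-z\sin(\pi\mu/2)}{1+z^2}+\frac{\sin\pi\mu}\pi\int_0^\infty\frac{u^{-\mu}\,du}{(1+u^2)(z+u)}.
$$
Multiplied by $\Gamma(\mu)$, the left side is the Laplace transform of $\int_0^x\sin(x-u)u^{\mu-1}du$. Hence
\begin{equation}\label{eq:Phi}
\Phi(\psi)=f(\pi+\psi)-\Gamma(\mu)\sin\Bigl(\psi-\frac{\pi\mu}2\Bigr),\quad f(x)=\frac1{\Gamma(\eps)}\int_0^\infty\frac{e^{-xu}u^{\eps-1}}{1+u^2}\,du.
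\end{equation}
The function $f$ is completely monotonic, and
\begin{equation}\label{eq:f}
x^{-\eps}\bigl(1-\eps(1+\eps)/x^2\bigr)\le f(x)\le x^{-\eps}.
\end{equation}
In particular $\Phi$ is positive on $[0,\pi\mu/2]$ and convex on $[\pi\mu/2,\pi]$.

Put $A=\Gamma(\mu)\sin(\pi\mu/2)$ and $X=(1+\mu)\pi$. With Euler's constant $\gamma$, the products for $\Gamma(1-\eps)$ and $\cos(\pi\eps/2)$ give
$$
\ln A=\gamma\eps+\sum_{j\text{ odd}}\Bigl(\ln\bigl(1+\frac\eps j\bigr)-\frac\eps j\Bigr)+\sum_{j\text{ even}}\Bigl(-\ln\bigl(1-\frac\eps j\bigr)-\frac\eps j\Bigr).
$$
The terms with indices $2j$ and $2j+1$ have positive sum, so $\ln A\ge(\gamma+\ln2-1)\eps>0.27\eps$. Also $\ln X\ge\ln(2\pi)-\eps\ln2$, whence $\ln(AX^\eps)\ge\eps(2.1-0.7\eps)\ge1.4\eps$. The exponential series now yields
\begin{equation}\label{eq:num}
AX^\eps-1\ge2.1\eps+0.28\eps^2+0.45\eps^3>1.9\eps+0.5\eps^2\ge\frac{4\pi}3\bigl((\pi/2)^\eps-1\bigr).
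\end{equation}
Thus $\Phi(\mu\pi)\le X^{-\eps}-A<0$. The assertion for one value of $\rho$ implies it for larger values. We may therefore assume that $\Phi(\rho\pi)=0$ and $\mu/2<\rho<\mu$. Let $N=n+(1+\mu)/2$.

\medskip
{\it The left inequality in \eqref{eq:two}.} The derivative of $(1-z)^\mu s_n(z)$ is $-(\mu)_{n+1}z^n(1-z)^{-\eps}/n!$. Integrating it along the unit circle from 1, we see that the left member of \eqref{eq:two} is a positive multiple of
$$
I=\int_0^{N\theta}\sin(u-\psi)u^{-\eps}q(u/N)\,du,\quad q(v)=\Bigl(\frac{v}{2\sin(v/2)}\Bigr)^\eps,
$$
where $\psi=\rho\pi+(\mu-\rho)\theta/2$. If $N\theta\le\psi$, then $I<0$.

Otherwise let $x=\min(N\theta,\pi+\psi)\le X$. Since $u^{-\eps}q(u/N)$ is decreasing, the part of the integral beyond $x$ is non-positive by the second mean value theorem. The function $q$ is even with non-negative Taylor coefficients, so $0\le q(v)-1\le(v/\pi)^2(q(\pi)-1)$ on $[0,\pi]$. Therefore
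$$
I\le\Phi(\psi)+\frac{\theta^2}{\pi^2}\,\frac{(q(\pi)-1)x^\mu}{2+\mu}\le\Phi(\psi)+\frac{\theta X^{-\eps}}{2\pi}\cdot\frac{4\pi}3\bigl((\pi/2)^\eps-1\bigr).
$$
Convexity gives
$$
\Phi(\psi)\le\frac\theta{2\pi}\Phi(\mu\pi)\le-\frac{\theta X^{-\eps}}{2\pi}(AX^\eps-1),
$$
and $I<0$ by \eqref{eq:num}.

\medskip
{\it The right inequality in \eqref{eq:two}.} If $(n+1)\theta\le2\pi$, it follows by partial summation, because $(\mu)_k/k!$ decreases and for $j\le n$
$$
\sum_{k=0}^j\sin\bigl((k+\tfrac\rho2)\theta\bigr)=\frac{\sin((j+1)\theta/2)\sin((j+\rho)\theta/2)}{\sin(\theta/2)}\ge0.
$$
If $(n+1)\theta>2\pi$, then $n\ge2$, and $z=e^{i\theta}$ satisfies $N|1-z|\ge2N\theta/\pi>3$. The boundary values on the cut $[1,\infty[$ give the Pick function
$$
\frac{(1-z)^{-\mu}-s_n(z)}{z^{n+1}}=\frac{\sin\pi\mu}\pi\int_1^\infty\frac{du}{(u-z)u^{n+1}(u-1)^\mu}.
$$
Using $|u-z|\ge\sqrt u\,|1-z|$ and $u-1\ge\sqrt u\,\ln u$, we obtain
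$$
\Gamma(\mu)\,|(1-z)^\mu s_n(z)-1|\le(N|1-z|)^{-\eps}<3^{-\eps}.
$$
By \eqref{eq:f} we have $f(2\pi)\ge(2\pi)^{-\eps}(18/19)^\eps\ge7^{-\eps}$. Concavity of the sine, \eqref{eq:Phi} and $A\ge1$ then give
$$
\Gamma(\mu)\sin\frac{\pi\rho}2\ge\frac{A+f(\pi+\rho\pi)}2\ge\sqrt{f(2\pi)}>3^{-\eps}.
$$
Hence $(1-z)^\mu s_n(z)=1+w$ with $|w|<\sin(\pi\rho/2)$. Now $e^{i\rho\theta/2}s_n(z)$ is a positive multiple of $e^{i\chi}(1+w)$, where $\chi=\rho\theta/2+\mu(\pi-\theta)/2$ lies in $[\pi\rho/2,\pi/2]$. Its imaginary part is therefore positive. $\quad\square$

\end{document}
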